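\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\adj{\operatorname{adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\title{Critical groups of graphs with arbitrary finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget compared the critical group of a graph with a reflective symmetry to the critical groups of two smaller graphs. We extend his theorem to every action of a finite group $\Gamma$ on a graph. A direct sum of critical groups attached to the irreducible rational representations of $\Gamma$ maps to the critical group of the graph. The kernel and cokernel are groups of bicycles, they are killed by $|\Gamma|$, and the ratio of their orders is a product of factors determined by the stabilizers. We also solve the two problems left open by Berget: we treat arbitrary involutions of integer-weighted graphs, and we construct explicit bases of symmetric bicycles.
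\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed, and let a group $\Gamma$ of order $n$ act on $G$. The action need not be free or faithful. An edge is \textbf{flipped} if some element of $\Gamma$ maps it to itself and reverses its orientation. Invariant positive integer weights are covered by replacing an edge of weight $w$ with $w$ parallel edges.

For a vertex, oriented edge or connected component $x$ of $G$, we write $\Gamma_x$ for its stabilizer and set
\[
n_x=|\Gamma_x|,\qquad N_x=\sum_{\gamma\in\Gamma_x}\gamma\in\ZZ\Gamma .
\]
The \textbf{critical group} $K(G)$ is the torsion subgroup of the cokernel of the Laplacian $L$. When $G$ is connected, its order $\kappa(G)$ counts spanning trees.

Suppose that $G$ is drawn symmetrically about a line which no edge crosses, and let $\phi$ be the reflection. Form $G_+$ from the left half by subdividing the fixed edges, and $G_-$ from the right half by collapsing the axis to a point. For plane graphs, Ciucu, Yan and Zhang \cite{CYZ} showed that $\kappa(G)$ is $\kappa(G_+)\kappa(G_-)$ times an explicit power of $2$. Our starting point is the following refinement.

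\begin{theorem}[Berget \cite{Berget}]\label{thm:berget}
There is a homomorphism $K(G_+)\oplus K(G_-)\to K(G)$ whose kernel and cokernel are killed by $2$ and are isomorphic to spaces of symmetric bicycles. For connected $G$, the order of the cokernel is $2^{|V^\phi|-|E^\phi|-1}$ times that of the kernel.
\end{theorem}

Berget also constructed an injection $g$ from the kernel to the cokernel, and he posed two problems. The first is to exhibit bicycles that form a basis of $\coker(g)$, perhaps by left-right tours in the planar case. The second is to find a critical group version of the factorization of Zhang and Yan \cite{ZY}, which allows any involution of a weighted graph.

Several later papers treat other actions. Reiner and Tseng \cite{RT} gave a short exact sequence for free actions, and Glass and Merino \cite{GM} studied harmonic dihedral actions. For arbitrary actions, Meyer and Zakharov \cite{MZ} defined maps to and from the Jacobian of the quotient graph of groups, and for $n=2$ they found a combinatorial formula for the order of the kernel of the pushforward. Vetluzhskikh and Zakharov \cite{VZ} computed that order for harmonic abelian covers. Mizuno \cite{Mizuno} factored the number $\kappa(G)$ over the irreducible representations of any group acting freely on the edges.

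We extend all three parts of Theorem~\ref{thm:berget} with no condition on the group or the action. A \textbf{lattice} is a $\ZZ\Gamma$-module that is free of finite rank over $\ZZ$. To a lattice $M$ we attach a finite abelian group $K(G;M)$, computed from a matrix with one block row for each orbit of vertices or edges. We also put
\[
h_M(x)=[M^{\Gamma_x}:N_xM].
\]
If $x$ is an edge flipped by $\sigma$, both groups in this index are replaced by their subgroups on which $\sigma=-1$.

Given a decomposition $\QQ\Gamma=W_1\oplus\dots\oplus W_r$ into left ideals, let $M_i=W_i\cap\ZZ\Gamma$. We call $M=M_1\oplus\dots\oplus M_r$ a \textbf{splitting} if $n\in M$. It is \textbf{complete} if every $W_i$ is irreducible. Every finite group has a complete splitting (Proposition~\ref{prop:splitting}).

\begin{theorem*}
For every action of $\Gamma$ on $G$ and every splitting $M$ there is a homomorphism
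\[
f:K(G;M_1)\oplus\dots\oplus K(G;M_r)\to K(G)
\]
with the following properties.
\begin{enumerate}
\item Its kernel and cokernel are killed by $n$. For every group and every complete splitting, there is a connected graph for which both are $\ZZ/n$.
\item The kernel is the group of quotient bicycles with coefficients in $\ZZ\Gamma/M$. The cokernel is dual to the group of $M$-symmetric bicycles of $G$ modulo $n$. Both groups are defined in Section~\ref{sec:bicycles}.
\item With $v$, $e$ and $\omega$ running over orbit representatives of the vertices, edges and components of $G$,
\[
\frac{|K(G)|}{\prod_i|K(G;M_i)|}=\frac{|\coker(f)|}{|\ker(f)|}
=\frac{\prod_v h_M(v)}{\prod_e h_M(e)\prod_\omega h_M(\omega)}.
\]
\end{enumerate}
\end{theorem*}

At primes not dividing $n$, idempotents decompose $K(G)$ in the standard way. The content of the theorem is at the primes dividing $n$.

\begin{corollary}\label{cor:normal}
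Let $G$ be connected and $M$ complete. If all the groups $\Gamma_x$ are normal, in particular if $\Gamma$ is abelian, then
\[
\frac{|\coker(f)|}{|\ker(f)|}=\frac{\prod_{v\in V}n_v}{n\prod_{e\in E}n_e}.
\]
\end{corollary}

This formula fails for $S_3$, however the summands are defined (Example~\ref{ex:hexagon}). There is nevertheless a two-term version that is equally explicit for all groups.

Let $Q$ be the graph whose vertices are the vertex orbits and whose edges are the orbits of unflipped edges. Let $G_+$ be obtained from $Q$ by replacing each edge $e$ with a path of length $n_e$. Let $K_-(G)$ be the cokernel of $L$ acting on the integer functions on $V$ that sum to zero on every orbit. For a prime power $q>1$ dividing $n$, the vertices and edges $x$ with $q\mid n_x$ form a subgraph $Q_q$ of $Q$. Write $c_q$ for its number of components and $\beta_q$ for its cycle rank.

\begin{theorem}\label{thm:two}
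Let $G$ be connected. One of the maps in the Main Theorem has the form $f:K(G_+)\oplus K_-(G)\to K(G)$, and
\begin{equation}\label{eq:rho}
\frac{|\coker(f)|}{|\ker(f)|}=\frac{\prod_{v\in V(Q)}n_v}{n\prod_{e\in E(Q)}n_e}.
\end{equation}
There is a natural map $g$ from $\ker(f)$ to the dual group $\coker(f)^\vee$ with
\[
|\ker(g)|=\prod_{Q_q\ne\emptyset}p^{\beta_q}\prod_{Q_q=\emptyset}p,
\qquad
|\coker(g)|=\prod_{Q_q\ne\emptyset}p^{c_q-1}.
\]
These products are over the prime powers $q=p^k>1$ dividing $n$.
\end{theorem}

\begin{corollary}\label{cor:prime}
Let $G$ be connected and $n=p$ prime. Suppose that the pointwise fixed subgraph has $c\geq1$ components and cycle rank $\beta$. With $d=\dim\im(g)$, there is an exact sequence
\[
0\to(\ZZ/p)^{\beta+d}\to K(G_+)\oplus K_-(G)\to K(G)\to(\ZZ/p)^{c-1+d}\to0 .
\]
If no vertex is fixed, the two exponents are $d+1$ and $d$.
\end{corollary}

The case $p=2$ solves Berget's second problem. Here $K_-(G)$ is the cokernel of the matrix $L_-=(L_{v,w}-L_{v,\phi w})$, indexed by one vertex from each orbit of size two. A fixed edge of weight $w$ becomes $w$ paths of length two in $G_+$, which is an integral substitute for an edge of weight $w/2$.

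The next theorem solves the first problem. Theorems~\ref{thm:forests} and~\ref{thm:tours} give the precise statements.

\begin{theorem}\label{thm:bases}
Let $G$ be connected, let $n$ be prime, and suppose that some vertex is fixed. Then $\im(g)$ and $\coker(g)$ have explicit bases of bicycles given by counts of rooted spanning forests. For a reflection of a plane graph, they also have bases given by left-right tours.
\end{theorem}

Section~\ref{sec:critical} defines $K(G;M)$ and Section~\ref{sec:map} constructs $f$. Its kernel and cokernel are described in Section~\ref{sec:bicycles} and compared in Section~\ref{sec:compare}. The bases are constructed in Section~\ref{sec:bases}. An appendix proves the index formula used in Section~\ref{sec:compare}.

\section{Critical groups with coefficients}\label{sec:critical}
An oriented edge $e$ has head $e^+$, tail $e^-$ and reverse $\bar e\neq e$. For an abelian group $A$, let $C_0(A)$ be the group of functions $V\to A$. Let $C_1(A)$ be the group of $A$-valued functions $j$ on oriented edges with $j(\bar e)=-j(e)$. Put
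\[
\delta u(e)=u(e^+)-u(e^-),\qquad \partial j(v)=\sum_{e^+=v}j(e),\qquad L=\partial\delta .
\]
The maps $\delta$ and $\partial$ are adjoint for the usual pairings $\<-,-\>$. The group $K(G)$ is the image of $\partial C_1(\ZZ)$ in $C_0(\ZZ)/LC_0(\ZZ)$.

For a lattice $M$ and $i=0,1$, define
\begin{align*}
X_i(M)&=\{z\in C_i(M): z(\gamma x)=\gamma z(x)\text{ for all }\gamma,x\},\\
Y_i(M)&=\{z\in X_i(M): z(x)\in N_xM\text{ for all }x\}.
\end{align*}
An element of $X_i(M)$ is specified by choosing a value in $M^{\Gamma_x}$ at one $x$ in each orbit of vertices or unoriented edges. The only constraint is that an element flipping $x$ must negate that value. Hence
\begin{equation}\label{eq:index}
[X_0:Y_0]=\prod_{v\in V/\Gamma}h_M(v),\qquad [X_1:Y_1]=\prod_{e\in E/\Gamma}h_M(e).
\end{equation}
Suppose that $j\in Y_1(M)$, $e^+=v$ and $j(e)=N_em$. The sum of $j$ over the $\Gamma_v$-orbit of $e$ is then $N_vm$. Thus $\partial Y_1\subset Y_0$, and we have a map
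\[
D_M:Y_1(M)\oplus X_0(M)\to X_1(M)\oplus Y_0(M),\qquad (j,u)\mapsto(j-\delta u,\ \partial j).
\]
Let $P(M)=\coker(D_M)$. The \textbf{critical group with coefficients in $M$}, written $K(G;M)$, is the torsion subgroup of $P(M)$. Both are additive functors of $M$.

\begin{lemma}\label{lem:eliminate}
If $Y_1(M)=X_1(M)$, then $(z,y)\mapsto y-\partial z$ induces an isomorphism $P(M)\cong Y_0(M)/LX_0(M)$.
\end{lemma}
\begin{proof}
This map from $X_1\oplus Y_0$ onto $Y_0$ has kernel $D_M(Y_1\oplus0)$, and it sends $D_M(0,u)$ to $Lu$.
\end{proof}

For a subgroup $\Delta\le\Gamma$, let $G_\Delta$ be the graph $G_+$ formed from the action of $\Delta$. Let $I\subset\ZZ\Gamma$ be the augmentation ideal.

\begin{proposition}\label{prop:identify}
We have $K(G;\ZZ[\Gamma/\Delta])\cong K(G_\Delta)$. In particular,
\[
K(G;\ZZ)\cong K(G_+),\qquad K(G;\ZZ\Gamma)\cong K(G).
\]
If $G$ is connected, then $K(G;I)\cong K_-(G)$.
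\end{proposition}
\begin{proof}
First take $M=\ZZ$. Invariant elements of $C_1(\ZZ)$ vanish on flipped edges. After orienting $Q$, the groups $X_i$ therefore have bases of orbit indicators $\one_x$, indexed by the vertices and edges of $Q$, and the $Y_i$ have bases $n_x\one_x$. So $P(\ZZ)$ has generators $[e]=\one_e$ and $[v]=n_v\one_v$, with relations
\begin{equation}\label{eq:present}
n_e[e]+[e^+]-[e^-]=0,\qquad \sum_{e^+=v}[e]=\sum_{e^-=v}[e].
\end{equation}
Now write these relations for the trivial group acting on $G_+$. By Lemma~\ref{lem:eliminate}, they present the cokernel of the Laplacian of $G_+$. The second relation at the new vertices identifies the $n_e$ edges of each path. Eliminating the new vertices by the first relation leaves \eqref{eq:present}. Thus $K(G;\ZZ)\cong K(G_+)$.

For $z\in X_i(\ZZ[\Gamma/\Delta])$, let $z_0(x)$ be the coefficient of the coset $\Delta$ in $z(x)$. The coefficient of $\gamma\Delta$ is then $z_0(\gamma^{-1}x)$. So $z\mapsto z_0$ is a bijection onto the $\Delta$-invariant elements of $C_i(\ZZ)$, and it commutes with $\delta$ and $\partial$. A $\Gamma_x$-invariant element lies in $N_x\ZZ[\Gamma/\Delta]$ exactly when its coefficient at each $\gamma\Delta$ is divisible by $|\Gamma_x\cap\gamma\Delta\gamma^{-1}|=|\Delta_{\gamma^{-1}x}|$. The bijection therefore matches the groups $Y_i$ as well, and the first paragraph applies to $\Delta$.

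For $\Delta=1$, this bijection takes $X_0(I)$ to the integer functions with zero orbit sums. Every $\Gamma_x$-invariant element of $\ZZ\Gamma$ has the form $N_x\lambda$, and it lies in $I$ only if $\lambda$ does. Thus $X_i=Y_i$ for both $\ZZ\Gamma$ and $I$. Lemma~\ref{lem:eliminate} gives $P(I)\cong K_-(G)$, which is finite when $G$ is connected.
\end{proof}

\begin{convention*}
We identify $X_i(\ZZ\Gamma)$ with $C_i(\ZZ)$ by taking the coefficient of $1$, and $P(\ZZ\Gamma)$ with $\coker(L)$. For a left ideal $M$, the groups $X_i(M)$ and $Y_i(M)$ become subgroups of $C_i(\ZZ)$.
\end{convention*}

\section{The map attached to a group action}\label{sec:map}
\begin{proposition}\label{prop:splitting}
Every finite group has a complete splitting.
\end{proposition}
\begin{proof}
Choose a maximal order $\mathcal O$ of $\QQ\Gamma$ containing $\ZZ\Gamma$. A lattice over a maximal order is a direct sum of lattices with irreducible rational spans \cite[\S21]{Reiner}. Hence there is a decomposition into irreducible left ideals $W_i$ such that $\mathcal O=\bigoplus(\mathcal O\cap W_i)$.

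For $\lambda\in\mathcal O$, left multiplication by $\gamma^{-1}\lambda$ on $\QQ\Gamma$ has integer trace. This trace is $n$ times the coefficient of $\gamma$ in $\lambda$. So $n\mathcal O\subset\ZZ\Gamma$, and $n\in n\mathcal O\subset\bigoplus M_i$.
\end{proof}

For a splitting $M$, we define $f$ to be the map
\[
\bigoplus_iK(G;M_i)=K(G;M)\to K(G;\ZZ\Gamma)=K(G)
\]
induced by the inclusion $M\subset\ZZ\Gamma$. It sends the class of $(z,y)$ to that of $y-\partial z$.

Put $N=\sum_{\gamma\in\Gamma}\gamma$. The \textbf{two-term splitting} is $M=\ZZ N\oplus I$, which consists of the elements whose augmentation is divisible by $n$. By Proposition~\ref{prop:identify}, it gives the map of Theorem~\ref{thm:two}. In the setting of Theorem~\ref{thm:berget}, the matrix $L_-$ is the reduced Laplacian of $G_-$. The group $X_1(\ZZ N)$ is spanned by the fixed edges and the sums $e+\phi e$, and $X_1(I)$ is spanned by the differences $e-\phi e$. So $f$ is Berget's map in that case.

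\begin{proposition}\label{prop:torsion}
The kernels and cokernels of $f$ and of $P(M)\to P(\ZZ\Gamma)$ are killed by $n$.
\end{proposition}
\begin{proof}
Multiplication by $n$ maps $\ZZ\Gamma$ into $M$. Its composites with the inclusion, in either order, are multiplication by $n$. The same holds after applying an additive functor.
\end{proof}

\begin{example}
Join two fixed vertices by $n$ edges which $\Gamma$ permutes regularly, and add a pointwise fixed loop $e$. Then $K(G)=\ZZ/n$. Take a complete splitting. If $W_i$ is nontrivial, then $Y_0(M_i)=0$ and $Y_1(M_i)=X_1(M_i)$, so $K(G;M_i)=0$. The trivial summand contributes $\ZZ/n$, generated by $[e]$. Since $\partial e=0$, we have $f=0$, and so $\ker(f)\cong\coker(f)\cong\ZZ/n$.
\end{example}

This completes the proof of part (1) of the Main Theorem.

\section{The kernel and cokernel as bicycles}\label{sec:bicycles}
A \textbf{bicycle modulo $n$} is an element $b=\delta u$ with $u\in C_0(\ZZ/n)$ and $\partial b=0$. The ring $\ZZ\Gamma$ acts on $C_0(\ZZ/n)$ by $(\gamma u)(v)=u(\gamma^{-1}v)$. We call $b$ \textbf{$M$-symmetric} if $u$ can be chosen with $Mu=0$, and $\<b,z\>=0$ for all $z\in X_1(M)$. The equations $Mu=0$ and $\<b,z\>=0$ can be checked one orbit at a time.

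\begin{proposition}\label{prop:coker}
The group $\coker(f)^\vee$ is isomorphic to the group of $M$-symmetric bicycles modulo $n$.
\end{proposition}
\begin{proof}
The characters of $P(\ZZ\Gamma)=\coker(L)$ are the $u\in C_0(\QQ/\ZZ)$ with $Lu=0$. Since $\<u,\partial z\>=\<\delta u,z\>$, two of them agree on $K(G)$ exactly when they have the same image under $\delta$.

By Proposition~\ref{prop:torsion}, an element of $P(M)$ with torsion image is itself torsion. So $\coker(f)$ embeds in the cokernel of $P(M)\to P(\ZZ\Gamma)$. Its characters are therefore the restrictions of those $u$ which annihilate $Y_0(M)$ and $\partial X_1(M)$.

The generator of $Y_0(M)$ supported on the orbit of $v$, with value $N_vm$ at $v$, pairs with $u$ to give $(mu)(v)$. So $u$ annihilates $Y_0(M)$ exactly when $Mu=0$. In that case $nu=0$, and we may view $u$ as $\ZZ/n$-valued. Finally, $u$ annihilates $\partial X_1(M)$ exactly when $\delta u$ annihilates $X_1(M)$.
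\end{proof}

Now put $A=\ZZ\Gamma/M$, and let $A_x$ be the largest quotient of the abelian group $A$ on which $\Gamma_x$ acts trivially. There are maps $N_x:A_x\to A$ and $\gamma:A_x\to A_{\gamma x}$. Consider the pairs $(j,u)$ of equivariant functions, with $u(v)\in N_vA$ and $j(e)\in A_e$, such that
\begin{enumerate}
\item $j(\bar e)=-j(e)$, and $j(e)\in(1-\sigma)A_e$ if $\sigma$ flips $e$;
\item $N_ej(e)=\delta u(e)$ for every oriented edge $e$;
\item $\sum j(e)=0$ in $A_v$ for every vertex $v$, where the sum has one term for each $\Gamma_v$-orbit of oriented edges with head $v$.
\end{enumerate}
Conditions (2) and (3) are the cut and cycle conditions on the quotient. Call a pair trivial if $j=0$ and $u$ is constant on each component $\omega$, with value in $N_\omega A$. The group of \textbf{quotient bicycles} with coefficients in $A$ is the group of pairs modulo the trivial ones. For connected $G$ the only trivial pair is zero, because $N$ lies in one of the $M_i$.

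\begin{proposition}\label{prop:ker}
The group $\ker(f)$ is isomorphic to the group of quotient bicycles with coefficients in $A$.
\end{proposition}
\begin{proof}
Put $\bar X_i=X_i(\ZZ\Gamma)/X_i(M)$ and $\bar Y_i=Y_i(\ZZ\Gamma)/Y_i(M)$. Let $\bar D:\bar Y_1\oplus\bar X_0\to\bar X_1\oplus\bar Y_0$ be the induced map. The snake lemma gives an exact sequence
\[
\ker(D_{\ZZ\Gamma})\to\ker(\bar D)\to P(M)\to P(\ZZ\Gamma).
\]
The kernel of the last map is torsion, so it equals $\ker(f)$.

Reduction modulo $M$ embeds $\bar X_i$ in $C_i(A)$. The image of $\bar X_0$ consists of the equivariant $u$ with $u(v)\in N_vA$.

The kernel of left multiplication by $N_x$ on $\ZZ\Gamma$ is spanned by the elements $(\gamma-1)\lambda$ with $\gamma\in\Gamma_x$. Hence $N_x\lambda\mapsto\lambda$ identifies $N_x\ZZ\Gamma/N_xM$ with $A_x$. If $\sigma$ flips $e$, then it acts as an involution without fixed points on the basis of coset sums of $N_e\ZZ\Gamma$. Its $(-1)$-eigenlattice is therefore $(1-\sigma)N_e\ZZ\Gamma$. Thus $\bar Y_1$ is the group of equivariant $j$ satisfying (1).

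The two components of the equation $\bar D(j,u)=0$ are now (2) and (3). Finally, $\ker(D_{\ZZ\Gamma})$ consists of the pairs $(0,u)$ with $u$ equivariant and constant on components. Its image is the group of trivial pairs.
\end{proof}

This proves part (2) of the Main Theorem. For the two-term splitting, both groups can be read from $Q$.

\begin{proposition}\label{prop:AB}
For connected $G$ and the two-term splitting, $\ker(f)\cong\cA$ and $\coker(f)^\vee\cong\cB$, where these groups are defined as follows.
\begin{itemize}
\item $\cA$ consists of the pairs $(j,u)$ of $\ZZ/n$-valued edge and vertex functions on $Q$ with $\partial j=0$, $n_ej(e)=\delta u(e)$ and $u(v)\in n_v\ZZ/n$.
\item $\cB$ consists of the invariant functions $u:V\to\ZZ/n$ with $Lu=0$ and $\delta u(e)\in n_e\ZZ/n$, modulo constants.
\end{itemize}
\end{proposition}
\begin{proof}
Here $A=\ZZ/n$ with trivial action, so $j$ vanishes on flipped edges. This gives $\cA$.

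The condition $Mu=0$ says that $u$ is invariant. Since $\partial X_1(I)\subset Y_0(I)$, it already implies that $\delta u$ annihilates $X_1(I)$. Pairing $\delta u$ with the basis element $\one_e$ of $X_1(\ZZ N)$ gives $(n/n_e)\delta u(e)$. On flipped edges $\delta u$ vanishes. This gives $\cB$.
\end{proof}

\begin{example}
Let $\phi$ interchange $a$ and $b$ in the complete graph on $\{a,b,c,d\}$. The edge $ab$ is flipped, so Theorem~\ref{thm:berget} does not apply. Here $Q$ is a triangle, $G_+$ is a $4$-cycle and $L_-=(4)$. The only nonzero element of $\cA$ has $j=1$ on all of $Q$. The only nonzero element of $\cB$ gives the $4$-cycle $acbd$. We obtain
\[
0\to\ZZ/2\to\ZZ/4\oplus\ZZ/4\xrightarrow{f}K(G)\to\ZZ/2\to0 .
\]
\end{example}

\section{Comparing $\ker(f)$ and $\coker(f)$}\label{sec:compare}
We write $|K(G;M)|$ as a product of lattice indices and a number depending only on $M\otimes\QQ$. A similar separation underlies the regulator constants of Dokchitser and Dokchitser \cite{DD}. Sakuma \cite{Sakuma} made an analogous comparison for the homology of abelian branched covers.

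\begin{proposition}\label{prop:order}
There is a positive function $\tau$ on rational representations of $\Gamma$, multiplicative in direct sums, such that every lattice $M$ satisfies
\[
|K(G;M)|=\tau(M\otimes\QQ)\,\frac{\prod_e h_M(e)\prod_\omega h_M(\omega)}{\prod_v h_M(v)} .
\]
The products are over orbit representatives.
\end{proposition}
\begin{proof}
Put $W=M\otimes\QQ$. The source $\Lambda=Y_1\oplus X_0$ and target $\Lambda'=X_1\oplus Y_0$ of $D_M$ span the same rational vector space $U$. The extension $D$ of $D_M$ to $U$ depends only on $W$.

The kernel of $D$ consists of the pairs $(0,u)$ with $u$ constant on components. Let $\pi(z,y)=(0,\bar y)$, where $\bar y$ is obtained by averaging $y$ on each component. Then $\pi$ is a projection onto $\ker(D)$ and $\pi D=0$. Counting dimensions gives $\ker(\pi)=\im(D)$.

Identify $\ker(D)$ with $\bigoplus_\omega W^{\Gamma_\omega}$. If $v$ lies in $\omega$ and $y(v)=N_vm$, then the sum of $y$ over the $\Gamma_\omega$-orbit of $v$ is $N_\omega m$. Therefore
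\[
\Lambda\cap\ker(D)=\bigoplus_\omega M^{\Gamma_\omega},\qquad
\pi\Lambda'=\bigoplus_\omega|V(\omega)|^{-1}N_\omega M .
\]
Lemma~\ref{lem:index} and \eqref{eq:index} give the formula, with
\[
\tau(W)=\bigl|\det(D|_{\im D})\bigr|\prod_\omega|V(\omega)|^{-\dim W^{\Gamma_\omega}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Apply Proposition~\ref{prop:order} to $M$ and to $\ZZ\Gamma$. They have the same rational span, and every $h_{\ZZ\Gamma}(x)$ equals $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Since $\Gamma_x$ is normal, $W_i^{\Gamma_x}$ is either $0$ or $W_i$. Hence $N_xM=n_xM^{\Gamma_x}$. The rank of $M^{\Gamma_x}$ is $[\Gamma:\Gamma_x]$, and for a flipped edge the $(-1)$-eigenlattice has half this rank. In each case $h_M(x)=n_x^k$, where $k$ is the number of vertices, unoriented edges or components in the orbit of $x$.
\end{proof}

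\begin{example}\label{ex:hexagon}
Let $S_3$ act on a hexagon as the group generated by the reflections through vertices. Then $n_v=2$ and $n_e=1$. The formula of Corollary~\ref{cor:normal} would give the ratio $2^6/6$. As $\kappa(G)=6$, the source of $f$ would have order $9/16$, which is impossible.
\end{example}

The same proposition compares different quotients. Let $\rho_\Delta$ be the right side of \eqref{eq:rho} for the action of a subgroup $\Delta$.

\begin{corollary}
Let $G$ be connected, and suppose that $\bigoplus_i\ZZ[\Gamma/\Delta_i]$ embeds equivariantly in $\bigoplus_k\ZZ[\Gamma/\Delta'_k]$ with finite cokernel of exponent $m$. Then there is a map $\bigoplus_iK(G_{\Delta_i})\to\bigoplus_kK(G_{\Delta'_k})$ whose kernel and cokernel are killed by $m$, and
\[
\prod_i\rho_{\Delta_i}\kappa(G_{\Delta_i})=\prod_k\rho_{\Delta'_k}\kappa(G_{\Delta'_k}).
\]
\end{corollary}
\begin{proof}
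The first claim is proved as in Proposition~\ref{prop:torsion}. For $M=\ZZ[\Gamma/\Delta]$ we have $[M^\Gamma:NM]=|\Delta|$, and the indices \eqref{eq:index} are given by the proof of Proposition~\ref{prop:identify}. Thus $\rho_\Delta\kappa(G_\Delta)=\tau(\QQ[\Gamma/\Delta])$.
\end{proof}

For actions that are free on edges, numerical identities of this kind are Mizuno's Brauer--Kuroda relations \cite{Mizuno}.

For the rest of the paper, $G$ is connected and $M$ is the two-term splitting. If functions $j,u$ on $Q$ satisfy $n_ej(e)=\delta u(e)$, then the lift of $u$ to $G$ satisfies
\begin{equation}\label{eq:lift}
Lu(v)=\sum_{e^+=v}\frac{n_v}{n_e}\,\delta u(e)=n_v\,\partial j(v),
\end{equation}
where the sum and $\partial$ are taken in $Q$. We may therefore define
\[
g:\cA\to\cB,\qquad g(j,u)=u .
\]
In the setting of Theorem~\ref{thm:berget}, the pair $(j,u)$ corresponds to the bicycle $j$ of $G_+$ together with the bicycle $\delta u$ of $G_-$. These are exactly the pairs of bicycles that agree on the non-fixed edges, which Berget calls $\psi$-fixed. His map sends such a pair to the bicycle $\delta u$ of $G$, so it agrees with ours.

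\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every $h_I(x)$ equals $1$. Also $h_\ZZ(x)=n_x$, except that $h_\ZZ(e)=1$ for a flipped edge. The Main Theorem now gives \eqref{eq:rho}, which can be rewritten as
\[
\frac{|\cB|}{|\cA|}=\prod_q p^{|V(Q_q)|-|E(Q_q)|-1}=\prod_qp^{c_q-\beta_q-1}.
\]
It is therefore enough to compute $|\ker(g)|$.

An element of $\ker(g)$ consists of a constant $u\in\bigcap_vn_v\ZZ/n$ and an independently chosen cycle $j$ of $Q$ with $n_ej(e)=0$ for all $e$. The number of constants is $n/\operatorname{lcm}_v(n_v)=\prod_{Q_q=\emptyset}p$.

We count the cycles one prime at a time. Let $a_e$ be the exponent of $p$ in $n_e$, and choose a spanning tree of $Q$ with $\sum a_e$ maximal. If $e$ is outside the tree, then every edge $e'$ of its fundamental cycle has $a_{e'}\ge a_e$. So the $p$-part of $j(e)$ may be chosen freely, in $p^{a_e}$ ways, for each such $e$, and these choices determine the $p$-part of $j$. The same inequality shows that the tree contains a maximal forest of each $Q_{p^k}$. Exactly $\beta_{p^k}$ edges outside the tree therefore have $a_e\ge k$, and the number of choices is $\prod_kp^{\beta_{p^k}}$.
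\end{proof}

We can also identify $\coker(g)$ with a group of boundary values, as is customary for electrical networks. Let $S$ be the homology in the middle of
\[
\ZZ/n\to\bigoplus_{v\in V(Q)}\ZZ/n_v\xrightarrow{\ \delta\ }\bigoplus_{e\in E(Q)}\ZZ/n_e,
\]
where the first map is diagonal. Give $S\oplus S^\vee$ the alternating form that pairs $(a,b)$ and $(a',b')$ to $\<a,b'\>-\<a',b\>$. A subgroup is \textbf{Lagrangian} if it equals its own annihilator.

\begin{proposition}\label{prop:lagrangian}
The group $\coker(g)$ is naturally isomorphic to a Lagrangian subgroup of $S\oplus S^\vee$.
\end{proposition}
\begin{proof}
Dualizing the complex describes $S^\vee$. It consists of the $\ZZ/n$-valued functions $y$ on $V(Q)$ with sum zero and $n_vy(v)=0$, modulo the $\partial j$ with $n_ej(e)=0$. For $u\in\cB$, choose $j$ with $n_ej(e)=\delta u(e)$. By \eqref{eq:lift}, the pair $([u],[\partial j])$ is a well-defined element of $S\oplus S^\vee$. It vanishes exactly when the additive constant in $u$ and the choice of $j$ can be adjusted so that $(j,u)\in\cA$. This embeds $\coker(g)$.

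The image is isotropic, since $\<u,\partial j'\>=\sum_en_ej(e)j'(e)$ is symmetric. It remains to see that it has order $|S|$. An element of $\bigoplus\ZZ/n_v$ is killed by $\delta$ exactly when, for each $q=p^k$, the $k$th base-$p$ digit of its $p$-part is locally constant on $Q_q$. Dividing by the constants gives $|S|=\prod_{Q_q\neq\emptyset}p^{c_q-1}=|\coker(g)|$.
\end{proof}

\section{Explicit bases of bicycles}\label{sec:bases}
\begin{convention*}
In this section $n=p$ is prime, and the pointwise fixed subgraph $F$ has $c\ge1$ components. Let $H$ be obtained from $Q$ by collapsing each component of $F$ to a vertex. These vertices form the set $T$ of \textbf{terminals}, and we fix $t_0\in T$. Functions take values in $\ZZ/p$, and $L$ now denotes the Laplacian of $H$.
\end{convention*}

A function $u$ on $V(H)$ lifts to an invariant function on $V$. The bicycle it represents is $\delta$ of this lift. The next lemma places us among the spaces of harmonic functions studied in \cite{Jekel}.

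\begin{lemma}\label{lem:harmonic}
As spaces of functions on $V(H)$,
\begin{align*}
\cB&=\{u: u(t_0)=0,\ Lu=0\text{ outside }T\},\\
\im(g)&=\{u: u=0\text{ on }T,\ Lu=0\text{ everywhere}\}.
\end{align*}
The quotient has dimension $c-1$.
\end{lemma}
\begin{proof}
The edge condition defining $\cB$ says that $u$ is constant on each component of $F$. By \eqref{eq:lift}, the vertex condition is automatic on $F$, and elsewhere it is $Lu=0$.

For $(j,u)\in\cA$ we need $u=0$ on $F$ and $j=\delta u$ outside $F$, while the values of $j$ on $F$ are free. They can be chosen to make $\partial j=0$ exactly when $Lu=0$ outside $T$ and the net flow into each component of $F$ is zero. The latter condition is $Lu=0$ on $T$. The dimension comes from Theorem~\ref{thm:two}.
\end{proof}

For a nonempty set $R\subset V(H)$, an \textbf{$R$-forest} is a spanning forest of $H$ in which every tree contains exactly one vertex of $R$. Let $\kappa_R$ be their number, and let $L_R$ be $L$ with the rows and columns in $R$ deleted. We use two cases of the all minors matrix tree theorem \cite{Chaiken}. First, $\det(L_R)=\kappa_R$. Second, the $(v,x)$ entry of $\adj(L_R)$ counts the $(R\cup\{x\})$-forests in which $v$ and $x$ lie in the same tree.

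Call $R$ \textbf{good} if $t_0\in R$ and $p\nmid\kappa_R$. The set $V(H)$ is always good.

\begin{theorem}\label{thm:forests}
Let $R$ be a good set with $R\setminus T$ minimal under inclusion. For $x\in(R\cup T)\setminus\{t_0\}$, put
\[
u_x(v)=\#\{(R\cup\{x\})\text{-forests with $v$ and $x$ in the same tree}\}\bmod p .
\]
The functions $u_r$ with $r\in R\setminus T$ form a basis of $\im(g)$. The functions $u_t$ with $t\in T\setminus\{t_0\}$ lie in $\cB$, and their classes form a basis of $\coker(g)$.
\end{theorem}
\begin{proof}
We omit braces around single vertices. The function $u_x$ is column $x$ of $\adj(L_{R\setminus x})$, extended by zero. Hence
\begin{equation}\label{eq:ux}
\begin{aligned}
u_x&=0\text{ on }R\setminus x,&\qquad u_x(x)&=\kappa_{R\cup x},\\
Lu_x&=0\text{ outside }R\cup x,& Lu_x(x)&=\kappa_{R\setminus x}.
\end{aligned}
\end{equation}
Fix $r\in R\setminus T$. We use minimality three times to show that $u_r\in\im(g)$.

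First, $R\setminus r$ is not good, so $Lu_r(r)=0$.

Second, let $x\in R\setminus\{r,t_0\}$. The Schur complement of $L_R$ in $L_{R\setminus\{r,x\}}$ is the symmetric $2\times2$ matrix with entries $Lu_a(b)/\kappa_R$, for $a,b\in\{r,x\}$. It is singular, because $R\setminus\{r,x\}$ is not good. One diagonal entry is zero, so $Lu_r(x)=0$. The values of $Lu_r$ sum to zero, so it also vanishes at $t_0$. Thus $Lu_r=0$.

Third, let $t\in T\setminus R$. The matrix $L_{R\setminus r}$ is singular, so its adjugate has rank at most one. The principal minor of the adjugate on $\{r,t\}$ gives
\[
u_r(t)^2=\kappa_R\,\kappa_{(R\setminus r)\cup t}.
\]
The set $(R\setminus r)\cup t$ is not good, so $u_r(t)=0$. Thus $u_r$ vanishes on $T$, and $u_r\in\im(g)$.

Since $L_R$ is invertible, an element of $\im(g)$ is determined by its values on $R\setminus T$. By \eqref{eq:ux}, the $u_r$ restrict there to nonzero multiples of the standard basis vectors. This proves the first claim.

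Now let $t\in T\setminus t_0$ and $r\in R\setminus T$. The function $Lu_t$ is supported on $R\cup T$, and on that set $u_r$ is nonzero only at $r$. So
\[
\kappa_R\,Lu_t(r)=\<Lu_t,u_r\>=\<u_t,Lu_r\>=0 .
\]
Hence $u_t\in\cB$. Define $\ell_t(u)=u(t)$ if $t\in R$, and $\ell_t(u)=Lu(t)$ otherwise. These functionals vanish on $\im(g)$. By \eqref{eq:ux}, the matrix $(\ell_{t'}(u_t))$ is $\kappa_R$ times the identity. So the $c-1$ functions $u_t$ are independent modulo $\im(g)$, and Lemma~\ref{lem:harmonic} shows that they give a basis.
\end{proof}

The proof uses only that three kinds of move fail to produce a good set, and each move shrinks $R\setminus T$. Starting from $V(H)$, one can therefore find a suitable $R$ by evaluating polynomially many determinants.

In the plane no choice of $R$ is needed. Let $G$ be drawn without crossings, and let $\Gamma$ be generated by a reflection that preserves the drawing. Edges may cross the axis. Take the left half, discard the halves of the crossing edges, and collapse the fixed edges. This draws $H$ in a closed disc whose boundary it meets exactly in $T$.

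Mark a point of the boundary circle on each side of each terminal. Draw the medial graph, which has a crossing at the midpoint of each edge and an arc through each corner between consecutive edges. At a terminal, the two outermost arcs end at the marked points. Going straight through every crossing divides the medial graph into \textbf{tours}. There are $c$ open tours, which pair up the $2c$ marked points, and possibly some closed tours. These are the left-right tours of $H$, cut where they meet the axis.

For a tour $s$, let $b_s\subset E$ consist of the edges traversed exactly once by $s$, together with their mirror images. The proof below adapts the classical construction of bicycles from left-right tours \cite{Shank} to a disc.

\begin{theorem}\label{thm:tours}
Each $b_s$ is the bicycle of an element of $\cB$. The closed tours give a basis of $\im(g)$. Any $c-1$ of the $c$ open tours give a basis of $\coker(g)$.
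\end{theorem}
\begin{proof}
We may assume that $H$ has an edge. The medial graph cuts the disc into black regions, one for each vertex of $H$, and white regions, one for each face. Call a $\ZZ/2$-valued function $w$ on the regions \textbf{balanced} if $w(t_0)=0$ and the four values around each crossing sum to zero.

The condition at the crossings says that the jump of $w$ across an arc is constant along each tour. Since the disc is simply connected, each tour $s$ has a unique balanced function $w_s$ that jumps exactly across $s$. The $w_s$ form a basis of the balanced functions.

Let $u$ be the restriction of a balanced $w$ to the black regions. If an edge $e$ lies between the white regions $x$ and $y$, then
\begin{equation}\label{eq:conjugate}
\delta u(e)=w(x)+w(y).
\end{equation}
Summing around a vertex gives $Lu=0$ outside $T$, so $u\in\cB$. At a terminal $t$, the same sum shows that $Lu(t)$ is the sum of $w$ on the two white boundary arcs next to $t$. For $w=w_s$, the value $\delta u(e)$ is the parity of the number of times $s$ traverses $e$. The resulting bicycle is thus $b_s$.

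Suppose that $w=\sum a_sw_s$ restricts to an element of $\im(g)$. By Lemma~\ref{lem:harmonic}, $w$ vanishes on all black boundary arcs and has a common value on all white ones. Its jumps at the marked points are all equal, so $a_s$ is the same for every open tour. Hence any $c-1$ open tours are independent modulo $\im(g)$, and they give a basis of $\coker(g)$.

The $w_s$ with $s$ closed form a basis of the balanced functions that vanish along the circle. Such functions restrict to elements of $\im(g)$. Conversely, let $u\in\im(g)$. Then $\delta u$ is a cycle modulo $2$ of the plane graph $H$, so it is the boundary of a unique set of bounded faces. These faces are white regions that do not meet the circle. By \eqref{eq:conjugate}, $u$ has exactly one balanced extension vanishing along the circle. So the closed tours give a basis of $\im(g)$.
\end{proof}

\begin{example}
Let $G=K_{2,4}$, with its two vertices $t_0,t_1$ of degree four on the axis and two further vertices $x,y$ on the left. Then $H$ is the $4$-cycle $t_0xt_1y$. We have $\kappa_{\{t_0\}}=\kappa_T=4$, while $R=\{t_0,x\}$ has $\kappa_R=3$. The function $u_x$ is the indicator of $\{x,y\}$, and $u_{t_1}$ is the indicator of $\{y\}$. So $\im(g)$ is spanned by the whole edge set of $G$, and $\coker(g)$ by the $4$-cycle through $y$ and $\phi y$. These are the bicycles of the unique closed tour and of one of the two open tours.
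\end{example}

\section{Open problems}
For composite $n$, the order of $\coker(g)$ depends only on the topology of the action, but its isomorphism type does not. Let $\ZZ/4$ fix two vertices and freely permute eight paths joining them. If all the paths have length two, Proposition~\ref{prop:AB} gives $\coker(g)\cong(\ZZ/2)^2$. If one orbit of paths has length one instead, it gives $\ZZ/4$. Which Lagrangian subgroups occur in Proposition~\ref{prop:lagrangian}, and do they have generators as explicit as those of Theorem~\ref{thm:forests}?

As in Theorem~\ref{thm:berget}, the exact sequence leaves an extension problem at the primes dividing $n$. We do not know a combinatorial description of that extension.

\appendix
\section{The order of a torsion cokernel}
For full $\ZZ$-lattices $\Lambda_1,\Lambda_2$ in a rational vector space, let $[\Lambda_1:\Lambda_2]$ be the absolute value of the determinant of a linear map taking $\Lambda_1$ onto $\Lambda_2$. This extends the usual index and is multiplicative in chains.

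\begin{lemma}\label{lem:index}
Let $D$ be an endomorphism of a finite-dimensional rational vector space $U=U_0\oplus U_1$, with kernel $U_0$ and image $U_1$. Let $\pi$ be the projection onto $U_0$ along $U_1$. If $\Lambda,\Lambda'$ are full lattices with $D\Lambda\subset\Lambda'$, then the torsion subgroup of $\Lambda'/D\Lambda$ has order
\[
\bigl|\det(D|_{U_1})\bigr|\cdot[\Lambda':\Lambda]\cdot[\Lambda\cap U_0:\pi\Lambda'].
\]
\end{lemma}
\begin{proof}
The torsion subgroup is $(\Lambda'\cap U_1)/D\Lambda$. Since $D\Lambda=D(1-\pi)\Lambda$, its order is
\[
\bigl|\det(D|_{U_1})\bigr|\cdot[\Lambda'\cap U_1:(1-\pi)\Lambda].
\]
Extend a basis of $\Lambda\cap U_0$ to a basis of $\Lambda$, and apply $1-\pi$ to the added vectors. This change is unitriangular, so $(\Lambda\cap U_0)\oplus(1-\pi)\Lambda$ has index $1$ relative to $\Lambda$. In the same way, $\pi\Lambda'\oplus(\Lambda'\cap U_1)$ has index $1$ relative to $\Lambda'$. Hence
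\[
[\Lambda':\Lambda]=[\pi\Lambda':\Lambda\cap U_0]\cdot[\Lambda'\cap U_1:(1-\pi)\Lambda],
\]
and the formula follows.
\end{proof}

\end{document}
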